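\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\p}{\mathbb{P}}

\begin{document}
\title{Families of parametric curves in the non-properness set of a polynomial mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:\K^n\to\K^m$ be a generically finite polynomial mapping of degree at most $d$ over an algebraically closed field. Jelonek and Laso\'n proved that through each point of its non-properness set $\s_f$ passes a parametric curve of degree at most $d$, and at most $d-1$ in characteristic zero. We show that the curves of degree at most $d$ through each point sweep out a subset of $\s_f$ of dimension at least $n/d$. If this dimension is $k$ at a general point of a component of $\s_f$, then the component has degree of $\K$-uniruledness at most $\lfloor d/\lceil n/k\rceil\rfloor$. This is optimal for all $n$, $k$ and $d$, in every characteristic. We extend the bound to mappings of arbitrary $\K$-uniruled varieties. We also prove that for $n>d$ a dense open subset of $\s_f$ is covered by parametric surfaces, which fails for $2\le n\le d$. Finally, we prove the conjectured bound $d_1d_2$ for semialgebraic sets.
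\end{abstract}

\section{Introduction}

Outside Section \ref{real}, $\K$ is an algebraically closed field of any characteristic, and affine varieties are closed subsets of affine spaces. A \emph{parametric curve of degree at most $d$} is the image of a non-constant polynomial map $\K\to\K^m$ of degree at most $d$. The \emph{degree of $\K$-uniruledness} $e(X)$ of an affine variety $X$ is the least $d$ for which such curves cover $X$.

For a generically finite polynomial mapping $f:X\to\K^m$, let $\s_f$ be the set of points having no Zariski neighborhood over which $f$ is finite. Jelonek introduced this set in \cite{je93} and proved that it is $\K$-uniruled when $X$ is \cite{je99,je10}. Quantitative versions are due to Jelonek and Laso\'n \cite{la,jl1,jl2}. For $X=\K^n$ and $\deg f=d$ they obtained $e(\s_f)\le d-1$ in characteristic zero, with equality in an example with $d=2$, and $e(\s_f)\le d$ in general. For $e(X)\le d_1$ and $\deg f=d_2$ they obtained the bound $d_1d_2$ in characteristic zero and $2d_1d_2$ over $\R$. In \cite[Section 2.5]{la} it is conjectured that the bounds $d-1$ and $d_1d_2$ hold in every characteristic, and that $d_1d_2$ holds over $\R$.

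These theorems provide one curve through each point, and the number of variables plays no role in them. Our aim is to find how many curves there must be, and how their number controls their degree.

\begin{definition}
Let $X$ be an affine variety, $x\in X$ and $d\ge0$. We denote by $M_d(X,x)$ the variety of polynomial maps $\varphi:\K\to X$ of degree at most $d$ with $\varphi(0)=x$, and we put
$$p_d(X,x)=\dim M_d(X,x),\qquad k_d(X,x)=\dim\bigcup_{\varphi\in M_d(X,x)}\varphi(\K).$$
If $X$ is irreducible, then $p_d(X)$ and $k_d(X)$ are the values at a general point.
\end{definition}

We prove:

\begin{theorem}\label{main}
Let $f:\K^n\to\K^m$ be a generically finite polynomial mapping of degree at most $d$.
\begin{enumerate}
\item For every $y\in\s_f$ we have $p_d(\s_f,y)\ge n$ and $k_d(\s_f,y)\ge n/d$.
\item Let $S$ be an irreducible component of $\s_f$, and put $e=e(S)$, $k=k_d(S)$. Then $k<n$ and
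$$k\left\lfloor\frac de\right\rfloor\ge n,\qquad\text{that is,}\qquad e\le\left\lfloor\frac{d}{\lceil n/k\rceil}\right\rfloor.$$
\end{enumerate}
Conversely, all positive integers $n,d,e,k$ with $k<n$ and $k\lfloor d/e\rfloor\ge n$ arise in this way, with $m=n$ and $\s_f$ irreducible.
\end{theorem}

For example, if only finitely many parametric curves pass through a general point of $S$, then $e(S)\le d/n$. In particular the hypersurface $x_1\cdots x_{n-1}=1$ in $\K^n$ is not a component of $\s_f$ for any $f:\K^n\to\K^n$ of degree less than $n$. The weakest case of the inequality, $k=n-1$, already implies the conjectured bound $d-1$.

Since $p_1(\K^n)=n$, the inequality is a special case of the next theorem. Its last assertion is the second of the conjectures above.

\begin{theorem}\label{general}
Let $X$ be an irreducible affine variety with $e(X)\le d_1$, and let $f:X\to\K^m$ be a generically finite polynomial mapping of degree at most $d_2$. Then every irreducible component $S$ of $\s_f$ satisfies
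$$k_{d_1d_2}(S)\left\lfloor\frac{d_1d_2}{e(S)}\right\rfloor\ge p_{d_1}(X)\ge1.$$
In particular $e(S)\le d_1d_2$.
\end{theorem}

When $n$ is large, curves can be replaced by images of affine spaces of higher dimension.

\begin{theorem}\label{higher}
Let $f:\K^n\to\K^m$ be a generically finite polynomial mapping of degree at most $d$. Let $r\ge2$ and suppose that
$$n>(r-1)\binom{d+r-2}{r-1}.$$
Then for a general point $y$ of any component $S$ of $\s_f$ there is a generically finite polynomial map $\K^r\to S$ of degree at most $d$ which sends $0$ to $y$.
\end{theorem}

For $r=2$ the condition reads $n>d$, and it is optimal. For each fixed $r$ its order of growth $d^{r-1}$ is optimal. The conjecture over $\R$ is proved in Theorem \ref{realthm}.

We obtain curves in $\s_f$ as rescaled limits of images of curves, as Jelonek and Laso\'n do in \cite{jl1}. We take the limits over a valued field, and we show that the dimension of the family is not lost. The second ingredient, Lemma \ref{two}, is an affine relative of Mori's bend-and-break \cite{mo}. In projective geometry the idea of breaking off a curve at each of many fixed points is used by Jovinelly, Lehmann and Riedl \cite{jlr}. The shape of our inequality recalls that of Ionescu and Wi\'sniewski, see \cite{wi}.

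\section{Families of parametric curves}

By a \emph{cone} we mean a non-empty closed subset of an affine space which is stable under a linear action of the multiplicative group with positive weights. Its \emph{vertex} is the origin. A \emph{form} is a weighted homogeneous polynomial of positive weight. We recall three standard facts.

\begin{lemma}\label{cone}
Over any algebraically closed field the following hold.
\begin{enumerate}
\item Every irreducible component of a cone contains the vertex.
\item The dimension of a cone $M$ is the least number of forms whose only common zero on $M$ is the vertex.
\item In a closed family of cones over a variety, the dimension of the cone is upper semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Components are stable under the action, and the closure of every orbit contains the vertex. This gives (1). Graded Noether normalization and Krull's height theorem give (2). By (1) the dimension of a cone is its local dimension at the vertex, so (3) follows from Chevalley's semicontinuity theorem.
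\end{proof}

We identify a map $\varphi(t)=x+c_1t+\dots+c_dt^d$ in $M_d(X,x)$ with the point $(c_1,\dots,c_d)$. The substitutions $t\mapsto\lambda t$ make $M_d(X,x)$ a cone, in which $c_j$ has weight $j$ and the vertex is the constant map. If $P$ is a form of weight $w$ in $c_1,\dots,c_d$ and $\varphi$ is a polynomial map of any degree, then $P(\varphi)$ denotes the value of $P$ on the coefficients of $t,\dots,t^d$ in $\varphi$. Thus
\begin{equation}\label{hom}
P(\varphi(\lambda t))=\lambda^wP(\varphi(t)).
\end{equation}

Let $X$ be irreducible. By Lemma \ref{cone} we have $p_d(X,x)\ge p_d(X)$ for all $x\in X$, with equality on a dense open set. Hence $e(X)\le d$ if and only if $p_d(X)\ge1$. The union in the definition of $k_d(X,x)$ is the fiber over $x$ of the constructible set of all pairs $(\varphi(0),\varphi(1))$. So $k_d(X,x)$ is also constant on a dense open set.

Let $\Le$ be an algebraic closure of $\K((s))$, with the $s$-adic absolute value. Its residue field is $\K$. For a vector or a polynomial map $z$ over $\Le$, let $\|z\|$ be the largest absolute value of its coefficients. If $\|z\|\le1$, then $z$ has a \emph{reduction} $\overline z$, defined over $\K$. If $Z$ is an affine variety over $\K$, $z\in Z(\Le)$ and $\|z\|\le1$, then $\overline z\in Z$.

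\begin{lemma}\label{scale}
Let $F(t,v)$ be a polynomial map over $\Le$ in two groups of variables, of which the first may be empty. Suppose that $F$ depends on $v$ and $\|F(t,0)\|\le1$. Then there is $\lambda\in\Le^*$ such that $\|F(t,\lambda v)\|\le1$ and the reduction of $F(t,\lambda v)$ depends on $v$. If $\|F\|>1$, then $|\lambda|<1$.
\end{lemma}

\begin{proof}
Write $F=\sum_\alpha c_\alpha(t)v^\alpha$. The value group of $\Le$ is divisible, so we can take $\lambda$ with $|\lambda|=\min\{\|c_\alpha\|^{-1/|\alpha|}:\alpha\ne0,\ c_\alpha\ne0\}$.
\end{proof}

\section{Curves in the set $\s_f$}

In this section $X\subset\K^N$ is an irreducible affine variety and $f:X\to\K^m$ is a generically finite polynomial mapping. The set $\s_f$ is closed, and it has the following known property.

\begin{theorem}[Jelonek \cite{je99,je10}]\label{hyper}
The set $\s_f$ is empty or of pure dimension $\dim X-1$.
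\end{theorem}

The next lemma replaces sequences tending to infinity.

\begin{lemma}\label{val}
A point $y\in\K^m$ belongs to $\s_f$ if and only if there is $x\in X(\Le)$ with $\|x\|>1$, $\|f(x)\|\le1$ and $\overline{f(x)}=y$. Moreover, $x$ can be chosen in a finite fiber of $f:X(\Le)\to\Le^m$.
\end{lemma}

\begin{proof}
Suppose that $f$ is finite over a neighborhood $\{h\ne0\}$ of $y$. Then the coordinates of $X$ are integral over $\K[f_1,\dots,f_m,1/(h\circ f)]$. If $\overline{f(x)}=y$, then all elements of this ring have absolute value at most $1$ at $x$. Hence $\|x\|\le1$.

Now let $y\in\s_f$. The closure of the graph of $f$ in $\p^N\times\K^m$ contains a point $(z,y)$ with $z$ at infinity. Otherwise $f$ would be proper, hence finite, over an affine neighborhood of $y$. In this closure take an irreducible curve which passes through $(z,y)$ and meets the part of the graph lying over $\K^m\setminus\s_f$. A branch of the curve at $(z,y)$ gives the required point $x$, with coordinates in $\K((s))$. It lies in the open set on which $f$ is finite, so its fiber is finite.
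\end{proof}

\begin{corollary}\label{limit}
Let $\Phi:\Le^r\to X(\Le)$ be a polynomial map with $\|\Phi\|>1$ and $\|f\circ\Phi\|\le1$. Then the reduction of $f\circ\Phi$ maps $\K^r$ into $\s_f$.
\end{corollary}

\begin{proof}
Dividing $\Phi$ by a coefficient of largest absolute value gives a map with non-zero reduction. Hence $\|\Phi(t)\|=\|\Phi\|>1$ for a general $t\in\K^r$. For such $t$ we have $\overline{f\circ\Phi}(t)\in\s_f$ by Lemma \ref{val}. As $\s_f$ is closed, this holds for all $t$.
\end{proof}

We can now show that $\s_f$ has at least as many curves through a point as $X$.

\begin{theorem}\label{family}
Suppose that $\deg f\le d_2$. Let $d_1\ge1$ and $d=d_1d_2$. Then for every $y\in\s_f$ we have
$$d\cdot k_d(\s_f,y)\ \ge\ p_d(\s_f,y)\ \ge\ p_{d_1}(X).$$
\end{theorem}

\begin{proof}
A map in $M_d(\s_f,y)$ is determined by its values at $d$ distinct non-zero points of $\K$. This gives the first inequality.

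Put $p=p_d(\s_f,y)$ and suppose that $p<p_{d_1}(X)$. Choose forms $P_1,\dots,P_p$ over $\K$ whose only common zero on $M_d(\s_f,y)$ is the constant map. Choose $x\in X(\Le)$ as in Lemma \ref{val}, in a finite fiber of $f$.

The set $X$ is Zariski dense in $X(\Le)$, and dimension is preserved by extension of the field. So Lemma \ref{cone}(3), applied over $\Le$, shows that the cone $M=M_{d_1}(X(\Le),x)$ has dimension at least $p_{d_1}(X)>p$. By (\ref{hom}) the functions $\varphi\mapsto P_i(f\circ\varphi)$ are forms on $M$. Therefore there is a non-constant $\varphi\in M$ with
$$P_1(f\circ\varphi)=\dots=P_p(f\circ\varphi)=0.$$
The map $f\circ\varphi$ is non-constant, because the fiber through $x$ is finite.

The equations remain true when $\varphi(t)$ is replaced by $\varphi(\lambda t)$. By Lemma \ref{scale} we may thus assume that $f\circ\varphi$ has a non-constant reduction $\psi$. Since $\|\varphi\|\ge\|x\|>1$, Corollary \ref{limit} gives $\psi\in M_d(\s_f,y)$. But $P_i(\psi)=0$ for all $i$, contrary to the choice of the forms.
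\end{proof}

This proves Theorem \ref{main}(1).

\section{Bounding the degree of $\K$-uniruledness}

We show next that a large family of curves inside a small set forces curves of low degree. Until the proof of Theorem \ref{general}, $S\subset\K^m$ is an arbitrary irreducible affine variety.

\begin{lemma}\label{two}
Let $y_0,y_1\in S$ and let $a,b\ge0$ be integers. The variety $V$ of polynomial maps $\varphi:\K\to S$ of degree at most $a+b+1$ with $\varphi(0)=y_0$ and $\varphi(1)=y_1$ satisfies
$$\dim V\le p_a(S,y_0)+p_b(S,y_1).$$
\end{lemma}

\begin{proof}
Put $p=p_a(S,y_0)$ and $q=p_b(S,y_1)$. Choose forms $P_1,\dots,P_p$ for the cone $M_a(S,y_0)$ and $Q_1,\dots,Q_q$ for the cone $M_b(S,y_1)$, as in Lemma \ref{cone}(2). Consider the morphism
$$V\ni\varphi\mapsto\big(P_1(\varphi),\dots,P_p(\varphi),Q_1(\varphi(1+t)),\dots,Q_q(\varphi(1+t))\big)\in\K^{p+q}.$$
Suppose that $\dim V>p+q$. Then some fiber contains a closed affine curve. A branch at infinity of this curve gives $\varphi\in V(\Le)$ such that $\|\varphi\|>1$ and all $P_j(\varphi)$, $Q_j(\varphi(1+t))$ belong to $\K$.

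We have $\|\varphi(1+t)\|=\|\varphi(t)\|>1$. By Lemma \ref{scale}, for $i=0,1$ there is $\lambda_i$ with $0<|\lambda_i|<1$ such that $\varphi(i+\lambda_it)$ has a non-constant reduction $\psi_i$. It maps $\K$ into $S$, and $\psi_i(0)=y_i$.

Take a linear function $\ell$ on $\K^m$ with $\deg\ell\circ\psi_i=\deg\psi_i$ for $i=0,1$. A polynomial over $\Le$ whose reduction is non-zero of degree $\delta$ has exactly $\delta$ roots with $|t|\le1$, counted with multiplicities. Hence the non-zero polynomial $\ell\circ\varphi$ has $\deg\psi_i$ roots in the disc $|t-i|\le|\lambda_i|$. The two discs are disjoint, so
$$\deg\psi_0+\deg\psi_1\le a+b+1.$$
Thus $\deg\psi_0\le a$ or $\deg\psi_1\le b$.

In the first case $\psi_0\in M_a(S,y_0)$. If $P_j$ has weight $w_j$, then by (\ref{hom}) the value $P_j(\psi_0)$ is the reduction of $\lambda_0^{w_j}P_j(\varphi)$, which is $0$. So $\psi_0$ is constant, a contradiction. In the second case the forms $Q_j$ show in the same way that $\psi_1$ is constant.
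\end{proof}

\begin{proposition}\label{rec}
For all integers $a,b\ge0$ we have
$$p_{a+b+1}(S)\le k_{a+b+1}(S)+p_a(S)+p_b(S).$$
\end{proposition}

\begin{proof}
Let $U\subset S$ be a dense open set on which the four functions take their general values, and let $y\in U$. Let $M$ be a component of $M_{a+b+1}(S,y)$ of the largest dimension. It contains the constant map, so its open subset $M'=\{\varphi\in M:\varphi(1)\in U\}$ is non-empty. The image of the morphism $M'\ni\varphi\mapsto\varphi(1)$ has dimension at most $k_{a+b+1}(S)$. By Lemma \ref{two} its fibers have dimension at most $p_a(S)+p_b(S)$.
\end{proof}

We draw from this somewhat more than Theorem \ref{general} requires. Define the \emph{successive degrees of $\K$-uniruledness} by
$$e_i(S)=\min\{\delta:k_\delta(S)\ge i\}.$$
For $k=k_d(S)\ge1$ we have $e(S)=e_1(S)\le\dots\le e_k(S)\le d$.

\begin{proposition}\label{chain}
Let $k=k_d(S)$. Let $\delta_1,\dots,\delta_k$ be positive real numbers such that $\delta_i\le e_i(S)$ and all quotients $\delta_{i+1}/\delta_i$ are integers. Then
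$$p_d(S)\le\sum_{i=1}^k\left\lfloor\frac d{\delta_i}\right\rfloor.$$
\end{proposition}

\begin{proof}
We prove $p_D(S)\le\sum_i\lfloor D/\delta_i\rfloor$ for $D=0,\dots,d$ by induction. Let $j=k_D(S)\le k$. If $j=0$, then $p_D(S)=0$. Otherwise $\delta_j\le e_j(S)\le D$, and we put $a=\lceil\delta_j\rceil-1$ and $b=D-\lceil\delta_j\rceil$. Proposition \ref{rec} and the inductive assumption give
$$p_D(S)\le j+\sum_{i=1}^k\big(\lfloor a/\delta_i\rfloor+\lfloor b/\delta_i\rfloor\big).$$
Note that $a<\delta_j$ and $b\le D-\delta_j$. For $i\le j$ the number $q=\delta_j/\delta_i$ is an integer, so $\lfloor a/\delta_i\rfloor\le q-1$ and $\lfloor b/\delta_i\rfloor\le\lfloor D/\delta_i\rfloor-q$. For $i>j$ we have $\lfloor a/\delta_i\rfloor=0$ and $\lfloor b/\delta_i\rfloor\le\lfloor D/\delta_i\rfloor$. Summing over $i$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} and of Theorem \ref{main}(2)]
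Put $d=d_1d_2$. A general point $y\in S$ lies on no other component of $\s_f$, so $M_d(\s_f,y)=M_d(S,y)$. Theorem \ref{family} gives $p_d(S)\ge p_{d_1}(X)\ge1$, and in particular $e(S)\le d$. Proposition \ref{chain}, with all $\delta_i$ equal to $e(S)$, gives $p_d(S)\le k_d(S)\lfloor d/e(S)\rfloor$. For $X=\K^n$ we take $d_1=1$, and we note that $k_d(S)\le\dim S=n-1$.
\end{proof}

The bound $d_1d_2$ extends to reducible $X$, since $\s_f$ is the union of the non-properness sets of the restrictions of $f$ to the components.

We turn to optimality. The case $e_1=\dots=e_k$ of the next proposition is the converse part of Theorem \ref{main}.

\begin{proposition}\label{sharp}
Let $1\le k<n$ and $1\le e_1\le\dots\le e_k\le d$ be integers with $\sum_i\lfloor d/e_i\rfloor\ge n$. Then there is a generically finite polynomial mapping $f:\K^n\to\K^n$ of degree at most $d$ such that
$$\s_f\cong(\K^*)^{n-k-1}\times\K^k\qquad\text{and}\qquad k_\delta(\s_f)=\#\{i:e_i\le\delta\}\quad\text{for all }\delta.$$
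In particular $k_d(\s_f)=k$ and $e_i(\s_f)=e_i$.
\end{proposition}

\begin{proof}
Choose integers $1\le a_i\le\lfloor d/e_i\rfloor$ with $a_1+\dots+a_k=n$. Let $x=(x_1,\dots,x_{n-k})$, and write $x_1\cdots x_{n-k}=\mu_1\cdots\mu_k$, where $\mu_i$ is a monomial of degree $a_i-1$. Consider the mapping
$$h:\K^{n-k}\times\K^k\ni(x,z)\mapsto(x,\ \mu_1z_1-z_2,\ \mu_2z_2-z_3,\ \dots,\ \mu_kz_k-z_1)\in\K^n,$$
with indices of $z$ taken modulo $k$. For fixed $x$ its last $k$ coordinates are linear in $z$, with determinant $x_1\cdots x_{n-k}-1$. Let $T$ be the torus $\{x_1\cdots x_{n-k}=1\}$. Then $h$ is an isomorphism over the complement of $T\times\K^k$, and a general point of $T\times\K^k$ is not in the image of $h$. Hence $\s_h=T\times\K^k$.

Define $g:\K^{n-k}\times\K^k\to\K^n$ by
$$g(x,u)=(x_1+u_1,\ x_2,\dots,x_{n-k},\ u_1^{e_1}+u_2,\ \dots,\ u_{k-1}^{e_{k-1}}+u_k,\ u_k^{e_k}).$$
This mapping is finite, since $u_k,u_{k-1},\dots,u_1,x_1$ are in turn integral over the ring generated by its coordinates. Put $f=g\circ h$. Then $\deg f\le\max_ia_ie_i\le d$, and Lemma \ref{val} gives $\s_f=g(T\times\K^k)$. On this image the function $x_1=(x_2\cdots x_{n-k})^{-1}$ is regular, and then so are $u_1,\dots,u_k$. Thus $g:T\times\K^k\to\s_f$ is an isomorphism.

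Polynomial maps $\K\to T$ are constant. So the polynomial maps $\K\to\s_f$ are the maps $t\mapsto g(x,u(t))$ with $x\in T$ and $u$ polynomial. Reading the coordinates of $g$ from the last one, we see that such a map has degree at most $\delta$ if and only if $e_i\deg u_i\le\delta$ for all $i$. This gives the formula for $k_\delta(\s_f)$.
\end{proof}

Taking $e_i=1$ and $k=\lceil n/d\rceil$ shows that the bound $n/d$ in Theorem \ref{main}(1) cannot be improved for any $n,d\ge2$.

\section{A higher-dimensional case}

\begin{proof}[Proof of Theorem \ref{higher}]
We construct $r-1$ directions by solving homogeneous equations, keeping one linear function $\ell_0$ constant. The last direction will require no equations.

\emph{Step 1. The function $\ell_0$.} In the space of polynomial maps $\K^n\to\K^m$ of degree at most $d$, let $C$ be the closure of the set of maps
$$v\mapsto f(x+\lambda v),\qquad x\in\K^n,\ \lambda\in\K.$$
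It is irreducible of dimension at most $n+1$. The fibers $C_y$ of the morphism $C\ni\psi\mapsto\psi(0)\in\overline{f(\K^n)}$ are cones with respect to scaling of $v$. The preimage of $S$ is a proper closed subset of $C$, and $\dim S=n-1$ by Theorem \ref{hyper}. Hence $\dim C_{y_0}\le1$ for some $y_0\in S$.

Up to scaling, $C_{y_0}$ therefore contains only finitely many non-constant maps. Choose a linear function $\ell_0$ on $\K^m$ which is non-constant on each of them. The cone $\{\psi\in C_y:\ell_0\circ\psi\text{ is constant}\}$ is a single point for $y=y_0$. By Lemma \ref{cone}(3) there is a dense open set $U\subset S$ with the following property:
\begin{equation}\label{star}
\text{if $\psi\in C$ is non-constant and $\psi(0)\in U$, then $\ell_0\circ\psi$ is non-constant.}
\end{equation}
We may assume that $U$ misses the other components of $\s_f$. Fix $y\in U$, and choose $x\in\Le^n$ as in Lemma \ref{val}, in a finite fiber of $f$.

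\emph{Step 2. The first $r-1$ directions.} We find $w_1,\dots,w_{r-1}\in\Le^n$ such that for $j=0,\dots,r-1$ the map
$$F_j(t_1,\dots,t_j)=f(x+t_1w_1+\dots+t_jw_j)$$
satisfies three conditions: $\|F_j\|\le1$, the function $\ell_0\circ F_j$ is constant, and the reduction $\overline{F_j}$ is generically finite. They hold for $j=0$.

Suppose that $w_1,\dots,w_{j-1}$ have been found. Choose coordinates $\ell_1,\dots,\ell_{j-1}$ of $\K^m$ whose compositions with $\overline{F_{j-1}}$ are algebraically independent. We require that none of $\ell_0\circ F_j,\dots,\ell_{j-1}\circ F_j$ depend on $t_j$. There are $\binom{d+j-1}{j}$ monomials in $t_1,\dots,t_j$ of degree at most $d$ which are divisible by $t_j$. So the requirement consists of
$$j\binom{d+j-1}{j}\le(r-1)\binom{d+r-2}{r-1}<n$$
homogeneous equations of positive degree in $w_j$. Take a non-zero solution. Then $F_j$ depends on $t_j$, because the fiber through $x$ is finite.

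By Lemma \ref{scale} we can multiply $w_j$ by a scalar so that $\|F_j\|\le1$ and $\overline{F_j}$ depends on $t_j$. Now $j-1$ coordinates of $\overline{F_j}$ are algebraically independent elements of $\K[t_1,\dots,t_{j-1}]$, and another one involves $t_j$. Hence $\overline{F_j}$ is generically finite.

\emph{Step 3. The last direction.} Write $t=(t_1,\dots,t_{r-1})$ and $\Psi=\overline{F_{r-1}}$. By Lemma \ref{scale} there is $\lambda\in\Le^*$ such that
$$f(x+t_1w_1+\dots+t_{r-1}w_{r-1}+\lambda v)$$
has a reduction $\Theta(t,v)$ which depends on $v=(v_1,\dots,v_n)$. We have $\Theta(t,0)=\Psi(t)$ and $\Psi(0)=y$. By Corollary \ref{limit} the image of $\Theta$ lies in $\s_f$. It is irreducible and contains $y$, so it lies in $S$.

For each $t\in\K^{r-1}$ the map $\Theta(t,\cdot)$ is the reduction of a point of $C(\Le)$, so it belongs to $C$. For a general $t$ it is non-constant and $\Psi(t)\in U$. By (\ref{star}) the function $\ell_0\circ\Theta$ depends on $v$. Choose $v_0\in\K^n$ such that $\ell_0$ is non-constant on the image of
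$$\K^r\ni(t,t_r)\mapsto\Theta(t,t_rv_0)\in S.$$
The closure of this image is irreducible. It strictly contains the $(r-1)$-dimensional closure of the image of $\Psi$, on which $\ell_0$ is constant. Hence it has dimension $r$, and the displayed map has the required properties.
\end{proof}

\begin{example}
Let $2\le n\le d$. Proposition \ref{sharp} with $k=e_1=1$ gives a mapping with $\s_f\cong(\K^*)^{n-2}\times\K$. Every polynomial map $\K^2\to\s_f$, of any degree, has image in a curve. So for $r=2$ the condition $n>d$ cannot be weakened.
\end{example}

\begin{example}\label{order}
Let $n,d,r\ge2$ and $B=\binom{d+r-2}{r-1}$, and suppose that $r(n-r)<B$. Affine subspaces of dimension $r-1$ in $\K^{n-1}$, if there are any, depend on $r(n-r)$ parameters. Each of them imposes $B$ independent conditions on polynomials of degree at most $d-1$. So a general polynomial $G$ of degree $d-1$ vanishes on none of them. Consider the mapping
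$$f:\K^{n-1}\times\K\ni(x,z)\mapsto(x,\ x_1^d,\dots,x_{n-1}^d,\ G(x)z)\in\K^{2n-1}.$$
It has degree $d$, and $\s_f$ consists of the points $(x,x_1^d,\dots,x_{n-1}^d,u)$ with $G(x)=0$. For a polynomial map $\K^r\to\s_f$ of degree at most $d$, the coordinates $x_i$ have degree at most one. They trace an affine subspace of $\{G=0\}$, which has dimension at most $r-2$. So the map is not generically finite. Thus the threshold $(r-1)B$ in Theorem \ref{higher} cannot be lowered below $B/r$.
\end{example}

\section{A real field case}\label{real}

Here the base field is $\R$, and the topology is the classical one. Let $X\subset\R^N$ be a closed semialgebraic set. It has \emph{degree of $\R$-uniruledness at most $d$} if it is covered by images of non-constant polynomial maps $\R\to X$ of degree at most $d$. We call a polynomial mapping $f:X\to\R^m$ \emph{generically finite} if the points which are isolated in their fibers are dense in $X$. The closed set $\s_f$ consists of the limits of sequences $f(x_j)$ with $x_j\in X$ and $x_j\to\infty$.

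The limit argument given in \cite{jl1} for cylinders can be run on $X$ itself, once we use the real form of Corollary \ref{limit}. This removes the factor $2$.

\begin{theorem}\label{realthm}
Let $X$ be a closed semialgebraic set with degree of $\R$-uniruledness at most $d_1$. If $f:X\to\R^m$ is generically finite of degree at most $d_2$, then $\s_f$ is empty or has degree of $\R$-uniruledness at most $d_1d_2$.
\end{theorem}

\begin{proof}
Now $\|\cdot\|$ denotes the Euclidean norm of the vector of coefficients. Let $y\in\s_f$. Choose $x_j\to\infty$ with $f(x_j)\to y$, each isolated in its fiber. Choose non-constant $\varphi_j:\R\to X$ of degree at most $d_1$ with $\varphi_j(0)=x_j$. Then $f\circ\varphi_j$ is non-constant, and after scaling $t$ we have $\|f\circ\varphi_j-f(x_j)\|=1$.

Passing to a subsequence, we may assume that $f\circ\varphi_j\to\psi$ and $\varphi_j/\|\varphi_j\|\to\chi$. Here $\psi$ is non-constant of degree at most $d_1d_2$, $\psi(0)=y$, and $\chi\ne0$. Since $\|\varphi_j\|\ge\|x_j\|\to\infty$, we have $\varphi_j(t)\to\infty$ whenever $\chi(t)\ne0$. So $\psi(t)\in\s_f$ for all but finitely many $t$, and hence for all $t$.
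\end{proof}

\begin{example}
Let $X=\{x\in\R^4:x_1x_2=1,\ x_4=x_3^{d_1}\}$ and $f(x)=(x_1,x_3,x_4^{d_2})$. Then $\s_f=\{(0,t,t^{d_1d_2}):t\in\R\}$. So the bound $d_1d_2$ is attained for all $d_1,d_2$. The same formulas work over $\K$.
\end{example}

\begin{example}
Theorem \ref{main} does not carry over to $\R$. For $(x,z)\in\R^{n-1}\times\R$ put $u=(x_1^2+\dots+x_{n-1}^2-1)z$ and $f(x,z)=(x,u,u^e)$. Then $\deg f=3e$, and $\s_f$ is the product of a sphere and the curve $\{(u,u^e)\}$. So $k=1$ and $d/e=3$, while $n$ is arbitrary.
\end{example}

\section{Remarks}

Theorem \ref{main} describes completely the possible pairs $(e(S),k_d(S))$. For the whole sequence of successive degrees our answer is partial. Let $S$ be a component of $\s_f$, where $f:\K^n\to\K^m$ has degree at most $d$. Put $k=k_d(S)$ and $e_i=e_i(S)$. If each $e_i$ divides $e_{i+1}$, then Theorem \ref{family} and Proposition \ref{chain} give
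\begin{equation}\label{mink}
\sum_{i=1}^k\left\lfloor\frac d{e_i}\right\rfloor\ge n.
\end{equation}
By Proposition \ref{sharp}, together with $k<n$ and $e_k\le d$ this is the only restriction on such sequences.

In general we can use a standard rounding device. For $\theta\in[0,1)$ let $\delta_i$ be the largest number of the form $2^{\theta+j}$, $j\in\mathbb Z$, not exceeding $e_i$. Proposition \ref{chain} gives $n\le\sum_id/\delta_i$. The mean value of $1/\delta_i$ over $\theta$ is $1/(e_i\ln2)$. Hence
$$\sum_{i=1}^k\frac d{e_i}\ge n\ln2.$$

\begin{question}
Does (\ref{mink}) hold without the divisibility assumption?
\end{question}

For $r\ge3$, Theorem \ref{higher} and Example \ref{order} determine the threshold only up to a factor $r(r-1)$.

\begin{question}
What is the exact threshold in Theorem \ref{higher} for $r\ge3$?
\end{question}

\begin{thebibliography}{9}

\bibitem{je93} Z. Jelonek, The set of points at which a polynomial map is not proper, Ann. Polon. Math. 58 (1993), 259--266.

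\bibitem{je99} Z. Jelonek, Testing sets for properness of polynomial mappings, Math. Ann. 315 (1999), 1--35.

\bibitem{je10} Z. Jelonek, On the Russell problem, J. Algebra 324 (2010), 3666--3676.

\bibitem{jl1} Z. Jelonek, M. Laso\'n, Quantitative properties of the non-properness set of a polynomial map, Manuscripta Math. 156 (2018), 383--397.

\bibitem{jl2} Z. Jelonek, M. Laso\'n, Quantitative properties of the non-properness set of a polynomial map, a positive characteristic case, arXiv:1906.06160.

\bibitem{jlr} E. Jovinelly, B. Lehmann, E. Riedl, Optimal bounds in Bend-and-Break, arXiv:2509.08065.

\bibitem{la} M. Laso\'n, $\K$-uniruled sets in affine geometry, PhD thesis, Polish Academy of Sciences, 2012, arXiv:1501.00223.

\bibitem{mo} S. Mori, Projective manifolds with ample tangent bundles, Ann. of Math. 110 (1979), 593--606.

\bibitem{wi} J. A. Wi\'sniewski, On contractions of extremal rays of Fano manifolds, J. Reine Angew. Math. 417 (1991), 141--157.

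\end{thebibliography}
\end{document}
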